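\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\se}{\subseteq}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\mf}{\mathfrak{m}}
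\newcommand{\ff}{\mathfrak{f}}
\newcommand{\uE}{\underline{\Ec}}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\oSht}{\overline{\Sht}}

\begin{document}

\title[Regular compactifications of level maps]{Regular Compactifications of Level Maps of Moduli Spaces of Drinfeld Shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite sets $\Omega$ of vertices of the Bruhat-Tits building of $\GL_r$ for which Drinfeld $\Omega$-level structures on Drinfeld shtukas have a regular moduli space. In particular, Bieker's integral model is regular with finite flat level maps at every Bruhat-Tits level. We also decide for which torsion modules the Katz-Mazur theorem on cyclic subgroups holds, and we classify all levels given by linear congruences whose normalised model is regular.
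\end{abstract}

\maketitle

\section{Introduction}

Regular integral models with finite flat level maps are a basic tool in the study of modular curves and their function field analogues. For the stack $\Sht_r$ of Drinfeld shtukas of rank $r$, Bieker \cite[Theorems 5.3 and 6.7]{Bie23} constructs such a model at level $\Gamma_0(\pf^n)$, following Katz and Mazur \cite{KM85}. This level belongs to one particular subset of the Bruhat-Tits building, the standard simplex of side length $n$. In \cite{Bie22} he defines a model for every bounded subset of an apartment (and every reductive group), and shows that its level maps are proper, surjective and generically \'etale.

In this paper we decide, in the Drinfeld case, exactly which subsets of the building give a regular model.

Let $X$ be a smooth projective geometrically connected curve over $\Fq$ with two distinct rational points $0$ and $\infty$. Our shtukas have their pole at $\infty$ and their zero on $X'=X\setminus\{\infty\}$. Let $\Oc=\Fq[[\varpi]]$ be the completed local ring at $0$, with maximal ideal $\pf$ and fraction field $F$. We set $V=F^r$, $\Lambda_0=\Oc^r$ and $M_n=\varpi^{-n}\Lambda_0/\Lambda_0$.

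Let $\Omega$ be a finite non-empty set of vertices of the reduced building of $\GL(V)$, which we view as a set of lattices stable under homotheties. We may assume that $\Lambda_0\in\Omega$. For $n$ large, we represent each vertex of $\Omega$ by a lattice $\Lambda$ with $\Lambda_0\se\Lambda\se\varpi^{-n}\Lambda_0$.

\begin{defn}\label{defOmega}
A \emph{Drinfeld $\Omega$-level structure} on a Drinfeld shtuka $\uE$ is a family of finite locally free closed subschemes $\Hb_\Lambda\se\uE[\pf^n]$, indexed by these representatives, that fppf-locally has a generator. Here a \emph{generator} is a full Drinfeld level structure $\iota\colon M_n\to\uE[\pf^n]$ such that $\iota|_{\Lambda/\Lambda_0}$ is a full set of sections of $\Hb_\Lambda$ for each $\Lambda$.
\end{defn}

Away from $0$ these structures form a finite \'etale cover of $\Sht_r$. We write $\oSht_{r,\Omega}$ for its closure in the stack of all families of subschemes.

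\begin{thm}[compare Theorem \ref{thmMain}]\label{thmIntroMain}
Assume that $q>2$ or that $\Omega$ lies in an apartment. The following are equivalent.
\begin{enumerate}
\item The stack $\oSht_{r,\Omega}$ is regular.
\item Being a Drinfeld $\Omega$-level structure is a closed condition on families $(\Hb_\Lambda)$.
\item The set $\Omega$ lies in the apartment of a basis $e_1,\dots,e_r$ of $V$, and for each $i$ there is a smallest lattice in $\Omega$ containing $e_i$.
\end{enumerate}
In this case $\oSht_{r,\Omega}$ is the moduli stack of Drinfeld $\Omega$-level structures, and it is finite flat over $\Sht_r$.
\end{thm}

For $q=2$ there are further regular examples, and Theorem \ref{thmMain} classifies them as well. Condition (3) holds for every subset of an apartment that is stable under intersections. This gives the following.

\begin{cor}[compare Corollary \ref{corBT}]
At every Bruhat-Tits level, the integral model of \cite{Bie22} for Drinfeld shtukas is regular and represents Drinfeld $\Omega$-level structures. All level maps between these models are finite flat.
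\end{cor}

The proof in \cite{Bie23} rests on the main theorem on cyclic submodule schemes \cite[Theorem 5.1]{Bie23}, and an analogue for other types of submodules is asked for there. The case of two vertices shows when there is one.

\begin{cor}[compare Corollary \ref{corCyclic}]
Let $M=\bigoplus_{i=1}^r\pf^{-m_i}/\Oc$ with $m_i\ge0$. For Drinfeld shtukas of rank $r$, being $M$-cyclic is a closed condition if and only if the $m_i$ take at most two values.
\end{cor}

One may try to remove the singularities by normalising. Every open subgroup $U\se\GL(\Lambda_0)$ has a normal model $\Sht_{r,U}$, which is finite over $\Sht_r$. We call $U$ \emph{linear} if $U=(1+\Jc)\cap\GL(\Lambda_0)$ for some $\Oc$-lattice $\Jc\se\End(V)$. One can then take for $\Jc$ the $\Oc$-span $\Jc_U$ of $U-1$. Examples are $\Gamma_0(\pf^n)$, $\Gamma_1(\pf^n)$, the Moy-Prasad subgroups, and the unit groups of all orders in $\End(\Lambda_0)$.

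\begin{thm}[compare Theorem \ref{thmLinear}]\label{thmIntroLinear}
Let $U$ be linear. Then $\Sht_{r,U}$ is regular if and only if there are a basis $e_1,\dots,e_r$ of $V$ and lattices $\Lambda_1,\dots,\Lambda_r\se V$ such that
$$\Jc_U=\{\xi\in\End(V): \xi e_i\in\Lambda_i\text{ for all }i\}.$$
In particular, for $q>2$ the normalisation of $\oSht_{r,\Omega}$ is regular if and only if $\Omega$ lies in an apartment.
\end{thm}

The closest earlier result is due to Kondo and Yasuda \cite[Theorem 6.1.1]{KY20}. Extending \cite[Theorem 7.5.1]{KM85}, they show that quotients of Drinfeld modular schemes are regular for groups defined by a separate congruence on each matrix entry. Their local computation thus already shows that the \emph{normalisation} of $\oSht_{r,\Omega}$ is regular when $\Omega$ lies in an apartment. The sufficiency in Theorem \ref{thmIntroLinear} extends their result, as the $\Lambda_i$ need not lie in a common apartment. The main new points are the necessity, and the comparison of $\oSht_{r,\Omega}$ with its normalisation. For formal groups, related schemes of subgroups were studied by Strickland \cite{Str97}.

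The necessity is deduced from a product theorem for finite flat subgroups of powers of the universal formal module (Theorem \ref{thmProduct}). It is an analogue for the Lubin-Tate tower of Nakajima's description \cite{Nak83} of the $p$-groups over $\mathbb{F}_p$ with polynomial invariants, which we do not use. We do not classify non-linear levels. Already for $U\supseteq\Gamma(\pf)$, this would be the problem of finding the subgroups of $\GL_r(\Fq)$ with polynomial invariants; see \cite{Che26} for recent work on it.

\subsection*{Organisation.}
Section 2 defines the models and reduces their regularity to the Lubin-Tate tower. Section 3 gives explicit regular parameters at the levels of Theorem \ref{thmIntroLinear}. We prove the product theorem in Section 4 and Theorem \ref{thmIntroLinear} in Section 5. Section 6 treats Drinfeld $\Omega$-level structures and the two corollaries.

\subsection*{Notation.}
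We write $k$ for an algebraic closure of $\Fq$ and $p$ for its characteristic. We set $U_n=\Gamma(\pf^n)=1+\varpi^n\End(\Lambda_0)$. The integer $n\ge1$ is always large enough for the lattices and groups at hand. We identify $\End(V)$ with $V\otimes V^*$, and $(e_i^*)$ denotes the basis dual to $(e_i)$. Finally,
$$\Ac_\Omega=\bigcap_{\Lambda\in\Omega}\End(\Lambda)\qquad\text{and}\qquad U_\Omega=\Ac_\Omega^\times .$$

\section{Moduli spaces of shtukas with deep level structures}

We recall the results on $M$-structures that we need and describe our models at supersingular points.

\subsection{The models.}
The stack $\Sht_r$ is smooth of relative dimension $2r-2$ over $X'$. The scheme $\uE[\pf^n]$ is obtained by applying Drinfeld's contravariant functor $\Dr_q$ to $\uE/\pf^n\uE$. For a submodule $M\se M_n$, an \emph{$M$-structure} on a shtuka $\uE$ over $S$ is a linear map $M\to\uE[\pf^n](S)$ whose restriction to $M[\pf]$ is a full set of sections of a finite locally free closed subscheme of $\uE[\pf]$. Full level structures are $M_n$-structures.

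\begin{thm}[{\cite[Propositions 4.8 and 4.10, Theorem 4.9]{Bie23}}]\label{thmRecall}
The stack $\Sht_{r,M}$ of $M$-structures is regular and finite flat over $\Sht_r$. Away from $0$, the scheme $\uE[\pf^n]$ is \'etale locally isomorphic to $M_n$, and $M$-structures are embeddings. The restriction of an $M$-structure to a submodule $M'$ is an $M'$-structure, and it is a full set of sections of a unique finite locally free closed subscheme of $\uE[\pf^n]$.
\end{thm}

We repeatedly use miracle flatness: a finite map between regular stacks of the same pure dimension is flat. For example, $\Sht_{r,M_n}\to\Sht_{r,M}$ is finite and dominant, hence faithfully flat. So $M$-structures extend fppf-locally to $M_n$-structures.

Let $\Hilb_\Omega\to\Sht_r$ be the projective morphism that parametrises families of finite locally free closed subschemes $\Hb_\Lambda\se\uE[\pf^n]$ of rank $[\Lambda:\Lambda_0]$, where $\Lambda$ runs through the chosen representatives. Theorem \ref{thmRecall} gives a finite map $\Sht_{r,M_n}\to\Hilb_\Omega$.

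\begin{defn}
We denote by $\oSht_{r,\Omega}$ the schematic image of $\Sht_{r,M_n}\to\Hilb_\Omega$. For a subgroup $U_n\se U\se\GL(\Lambda_0)$, we denote by $\Sht_{r,U}$ the relative spectrum over $\Sht_r$ of the $U$-invariant functions on $\Sht_{r,M_n}$.
\end{defn}

Both stacks have pure dimension $2r-1$. They are finite over $\Sht_r$, and \'etale over it away from $0$. Replacing $\Lambda$ by $\varpi^{-1}\Lambda$ replaces $\Hb_\Lambda$ by its preimage under the faithfully flat map $\varpi\colon\uE[\pf^{n+1}]\to\uE[\pf^n]$, and taking preimages is a closed immersion of Hilbert schemes. Hence neither $\oSht_{r,\Omega}$ nor Definition \ref{defOmega} depends on $n$ or on the representatives.

\subsection{The Lubin-Tate tower.}
We use the following facts from \cite[Propositions 4.2 and 4.3]{Dri76}; see also \cite[Section 2]{KY20} and \cite[Theorem 2.1.2]{Str08}. The universal deformation $\Gb$ of the formal $\Oc$-module of height $r$ over $k$ is the additive formal group over $A_0=k[[\varpi,u_1,\dots,u_{r-1}]]$ with
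$$[\varpi](t)=\varpi t+u_1t^q+\dots+u_{r-1}t^{q^{r-1}}+t^{q^r}.$$
Its $M_n$-structures are represented by a regular local ring $A=A_n$, which is finite flat over $A_0$ and generically Galois with group $\GL(\Lambda_0)/U_n$. The universal structure $\iota\colon M_n\to A$ is injective and $\Fq$-linear. It satisfies $\iota(\varpi v)=[\varpi](\iota(v))$ and $g\iota(v)=\iota(gv)$, and it sends any basis of $M_n$ to a regular system of parameters.

For lattices $\Lambda_0\se\Lambda'\se\Lambda$ we define monic $\Fq$-linear polynomials
$$f_\Lambda(t)=\prod_{v\in\Lambda/\Lambda_0}(t-\iota(v))\qquad\text{and}\qquad f_{\Lambda/\Lambda'}(t)=\prod_{v\in\Lambda/\Lambda'}\bigl(t-f_{\Lambda'}(\iota(v))\bigr).$$
Comparing roots gives
\begin{equation}\label{eqCompose}
f_\Lambda=f_{\Lambda/\Lambda'}\circ f_{\Lambda'}\qquad\text{and}\qquad f_{\varpi^{-1}\Lambda}=f_\Lambda\circ[\varpi].
\end{equation}
Let $B_\Omega\se A$ be the $A_0$-algebra generated by the coefficients of the $f_\Lambda$ for $\Lambda_0\se\Lambda\in\Omega$. By \eqref{eqCompose} and division with remainder, one such $\Lambda$ for each vertex suffices. An element of $\GL(\Lambda_0)$ fixes $B_\Omega$ pointwise if and only if it lies in $U_\Omega$. So $A^{U_\Omega}$ is the normalisation of $B_\Omega$.

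For a subspace $W\se V$, let $M_W\se M_n$ be the image of $W\cap\varpi^{-n}\Lambda_0$, and let $\qf_W\se A$ be the ideal generated by $\iota(M_W)$. It is generated by $\dim W$ regular parameters, so it is a prime of height $\dim W$.

\begin{lem}\label{lemPrimes}
Let $\qf\se\qf_W$ be a prime. Then $\iota^{-1}(\qf)=M_{W'}$ for a subspace $W'\se W$, and $W'=W$ if and only if $\qf=\qf_W$. Moreover, $W'=0$ if and only if $\varpi\notin\qf$. The primes of height one between $(\varpi)$ and $\qf$ are the $\qf_L$ for lines $L\se W'$.
\end{lem}

\begin{proof}
Suppose that $[\varpi]$ modulo $\qf$ vanishes to order $q^h$ at $t=0$. Then $[\varpi^j]=f_{\varpi^{-j}\Lambda_0}$ vanishes to order $q^{hj}$. So for $j\le n$ the module $\iota^{-1}(\qf)$ has $q^{hj}$ elements killed by $\varpi^j$. It is therefore a free direct summand of rank $h$, and $\qf$ has height at least $h$. Comparing heights gives $\iota^{-1}(\qf_W)=M_W$. All assertions follow, since direct summands of $M_W$ lift to subspaces of $W$.
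\end{proof}

\subsection{Reduction to supersingular points.}

\begin{prop}\label{propReduce}
The stack $\Sht_{r,U}$ is regular if and only if $A^U$ is regular. The stack $\oSht_{r,\Omega}$ is regular if and only if $B_\Omega$ is regular.
\end{prop}

\begin{proof}
This is the homogeneity argument of \cite[Theorem 5.2.1]{KM85}. We use three facts from \cite[Proposition 3.6, Theorem 3.7 and the proof of Theorem 4.9]{Bie23}.
\begin{itemize}
\item The completed strict local ring of $\Sht_r$ at a $k$-point over $0$, together with $\uE[\pf^n]$, depends up to isomorphism only on the height of the point.
\item For height $r$ this pair is $A_0[[z]]=A_0[[z_1,\dots,z_{r-1}]]$ with the pullback of $\Gb[\pf^n]$.
\item Points of height $r$ exist, and the locus of each height has such a point in its closure.
\end{itemize}
Invariants and schematic images commute with flat base change. So regularity of either stack above a $k$-point over $0$ depends only on the height. The set of points of $\Sht_r$ above which the stack is regular is open, and it contains all points away from $0$. Hence it is everything as soon as it contains the points of height $r$. At such a point, finite locally free closed subschemes of $\Gb[\pf^n]$ are given by monic polynomials. The two stacks thus pull back to the spectra of $A^U[[z]]$ and $B_\Omega[[z]]$.
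\end{proof}

\section{Regularity at split levels}\label{secSplit}

A lattice $T\se V\otimes N$, where $N$ is a finite-dimensional $F$-vector space, is called \emph{split} if $T=\bigoplus_i\Lambda_i\otimes x_i$ for a basis $(x_i)$ of $N$ and lattices $\Lambda_i\se V$. In this section, $\Jc\se\End(\Lambda_0)$ is a split lattice in $V\otimes V^*$ that is closed under multiplication. We set $\Ac=\Oc+\Jc$, write $\Rc$ for the Jacobson radical of $\Ac$, and put
$$U=(1+\Jc)\cap\GL(\Lambda_0)=(1+\Jc)\cap\Ac^\times.$$

\subsection{Adapted bases.}
A basis $(e_i)$ of $V$ \emph{splits} $\Jc$ if $\Jc=\bigoplus_i\Lambda_i\otimes e_i^*$. Then $\Lambda_i=\Jc e_i$, and we set $I=\{i:e_i\in\Lambda_i\}$. We call a splitting basis \emph{adapted} if $|I|$ is as large as possible.

\begin{lem}\label{lemExchange}
Let $(e_j)$ split $\Jc$, and let $v\in V$ satisfy $e_i^*(v)=1$ and $\Jc v\se\Lambda_i$. Then replacing $e_i$ by $v$ gives a splitting basis with the same lattices $\Lambda_j$.
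\end{lem}

\begin{proof}
We have $e_j^*(v)\Lambda_j\se\Jc v\se\Lambda_i$ for all $j$. So if $\xi e_j\in\Lambda_j$ for all $j\ne i$, the conditions $\xi e_i\in\Lambda_i$ and $\xi v\in\Lambda_i$ are equivalent.
\end{proof}

We fix an adapted basis and set $E_i=e_i\otimes e_i^*$ and $E=\sum_{i\in I}E_i\in\Jc$. Taking traces shows that $e_i^*(\Lambda_i)\se\Oc$. For $i\notin I$ we even have $e_i^*(\Lambda_i)\se\pf$. Indeed, a vector $v\in\Lambda_i$ with $e_i^*(v)=1$ would enlarge $I$ by Lemma \ref{lemExchange}. The left ideal $\Lambda_i\otimes e_i^*$ of $\Ac$ then consists of topologically nilpotent elements. Hence
$$\Jc(1-E)\se\Rc .$$
In a simple $\Ac$-module, the vectors killed by the ideal $\Jc$ form a submodule containing the image of $1-E$. Thus
\begin{equation}\label{eqSimple}
\text{on a simple $\Ac$-module, either $\Jc$ acts as zero or $E$ acts as the identity.}
\end{equation}

For $i\in I$, the $\Ac$-module $\Lambda_i=\Ac e_i\cong\Ac E_i$ is projective with local endomorphism ring $\Oc$. So $\Lambda_i^+=\Rc e_i$ is its unique maximal submodule. For $i\notin I$ we set $\Lambda_i^+=\Lambda_i$. Then
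$$\Jc^+:=\Jc\cap\Rc=\bigoplus_i\Lambda_i^+\otimes e_i^*.$$
We partition $I$ into blocks $\beta$ according to the homothety class of $\Lambda_i$. After rescaling the $e_i$, the lattice $\Lambda_i=:\Lambda_\beta$ is the same for all $i\in\beta$.

The vectors $(e_i)_{i\in\beta}$ form an $\Fq$-basis of $Q_\beta=\Lambda_\beta/\Lambda_\beta^+$. Indeed, $Q_\beta=\bigoplus_{j\in I}E_jQ_\beta$ by \eqref{eqSimple}. The $j$-th summand is non-zero exactly when a multiple of $e_j$ generates $\Lambda_\beta$, that is, when $j\in\beta$. In that case $E_j\Lambda_\beta=\Oc e_j$. With $U^+=1+\Jc^+$ we obtain an exact sequence
\begin{equation}\label{eqLevi}
1\to U^+\to U\to\prod_\beta\GL(Q_\beta)\to1,
\end{equation}
where surjectivity holds because $U$ contains the corresponding block diagonal matrices over $\Fq$.

\subsection{Regular parameters.}
We multiply all $e_i$ by a common scalar so that every $\Lambda_i^+$ contains $\Lambda_0$, and $\Lambda=\sum\Oc e_i$ contains $\varpi^{-1}\Lambda_0$. We set
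$$y_i=f_{\Lambda_i^+}(\iota(e_i))=\prod_{v\in(e_i+\Lambda_i^+)/\Lambda_0}\iota(v).$$

\begin{prop}\label{propParameters}
The ring $A^U$ is regular. A regular system of parameters is given by the $y_i$ for $i\notin I$, together with the coefficients of $t^{q^j}$ in $f_{\Lambda_\beta/\Lambda_\beta^+}$ for all $\beta$ and $0\le j<|\beta|$.
\end{prop}

\begin{proof}
As in \cite{Nak83} and \cite{KY20}, we use orbit products, and as in \cite{KY20} we finish with Dickson's theorem.

We first bound the colength of $\mathfrak a=(\iota(e_1),\dots,\iota(e_r))\se A$. This ideal contains $\iota(\Lambda)$, and hence all non-leading coefficients of $[\varpi]=f_{\varpi^{-1}\Lambda_0}$. Choose a basis $(b_i)$ of $\varpi^{-n}\Lambda_0$ such that $(\varpi^{a_i}b_i)$ is a basis of $\Lambda$. Then $\mathfrak a$ contains the powers $\iota(b_i)^{q^{ra_i}}$ of a regular system of parameters. So its colength is at most $[\varpi^{-n}\Lambda_0:\Lambda]^r$.

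For any choice of $v_i\in e_i+\Lambda_i^+$ there is $g\in U^+$ with $ge_i=v_i$ for all $i$. Thus $(\iota(v_1),\dots,\iota(v_r))=g\mathfrak a$ has the same colength. The colength of an ideal $(ab,\mathfrak b)$ is at most the sum of those of $(a,\mathfrak b)$ and $(b,\mathfrak b)$. Therefore
\begin{align*}
\dim_kA/(y_1,\dots,y_r)&\le\prod_i[\Lambda_i^+:\Lambda_0]\cdot[\varpi^{-n}\Lambda_0:\Lambda]^r\\
&=[\Jc^+:\Hom(\Lambda,\Lambda_0)]\cdot[\Hom(\Lambda,\Lambda_0):\varpi^n\End(\Lambda_0)]=[U^+:U_n].
\end{align*}
The $y_i$ lie in the maximal ideal $\mathfrak n$ of $A^{U^+}$, and $A$ has rank $[U^+:U_n]$ over this ring. By Nakayama's lemma, $A$ is free over $A^{U^+}$ and $\mathfrak nA=(y_1,\dots,y_r)A$. By faithful flatness the $y_i$ generate $\mathfrak n$. So $A^{U^+}=k[[y_1,\dots,y_r]]$.

The group $U$ fixes $y_i$ for $i\notin I$. The map $f_{\Lambda_\beta^+}\circ\iota$ is a $U$-equivariant isomorphism from $Q_\beta$ to $\bigoplus_{i\in\beta}\Fq y_i$. By \cite{Dic11}, the invariants of $\GL_d(\Fq)$ on $d$ variables are freely generated by the coefficients of $t^{q^j}$, $0\le j<d$, in $\prod(t-w)$, where $w$ runs through the $\Fq$-linear forms. We conclude by \eqref{eqLevi}.
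\end{proof}

\section{Finite flat subgroups of powers of the universal formal module}

We show that a subgroup of a power of $\Gb$ defined by a lattice has flat closure only if the lattice is split. We argue geometrically in height two and pass to larger heights by a homological argument.

\subsection{Flat lattices.}
Let $0\ne W\se V$ be a subspace and let $A_W$ be the completion of $A$ at $\qf_W$. Let $\Gb_W$ be the additive formal group over $A_W$, made into a formal $\Oc$-module by $[\varpi]$. It has height $\dim W$.

Let $N$ be a vector space of dimension $s$ and let $T\se W\otimes N$ be a lattice. Choose a lattice $N_0\se N$ with $T_0:=(\Lambda_0\cap W)\otimes N_0\se T$. Each $\theta\in T/T_0\se M_W\otimes N_0$ defines a section $\iota(\theta)$ of $\Gb_W\otimes_\Oc N_0$, a formal group with coordinate ring $A_W[[t_1,\dots,t_s]]$. Let $\Kb_T$ be the schematic union of these sections. It is finite and torsion-free over $A_W$.

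\begin{defn}
The lattice $T$ is \emph{flat} if $\Kb_T$ is flat over $A_W$.
\end{defn}

In this case $\Kb_T$ is a subgroup scheme, being the flat closure of one. By faithfully flat base change, flatness does not depend on $n$. It does not depend on $N_0$ either. Indeed, for $N_0'\se N_0$ the isogeny $\Gb_W\otimes N_0'\to\Gb_W\otimes N_0$ is finite free. The preimage of $\Kb_T$ is torsion-free and has the correct generic fibre, so it is the scheme attached to $N_0'$.

A split lattice is flat, since for suitable $N_0$ the scheme $\Kb_T$ is a product of relative divisors. The main result of this section is the converse.

\begin{thm}\label{thmProduct}
Every flat lattice $T\se V\otimes N$ is split.
\end{thm}

We use the following consequence of purity of the branch locus.

\begin{lem}[Serre \cite{Ser68}]\label{lemSerre}
Let $G$ be a finite group of automorphisms of a complete regular local ring $R$ that acts trivially on the residue field. If $R$ is finite over $R^G$ and $R^G$ is regular, then $G$ is generated by the inertia groups of the primes of height one.
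\end{lem}

\begin{lem}\label{lemFlat}
Let $T\se W\otimes N$ be flat. Then $T$ is generated by pure tensors, and $T_{W'}=T\cap(W'\otimes N)$ is flat for every subspace $0\ne W'\se W$.
\end{lem}

\begin{proof}
The finite flat group scheme $\Kb_T$ acts freely by translation on the spectrum of $R=A_W[[t_1,\dots,t_s]]$. So $R$ is finite free over its ring of invariants, which is therefore regular. This ring is $R^{T/T_0}$, because the sections are schematically dense in $\Kb_T$. Suppose that $\theta$ lies in the inertia group of a prime $\mathfrak P$ of height one. Then the coordinates of $\iota(\theta)$ lie in $\mathfrak P\cap A$, which has height at most one by flatness. By Lemma \ref{lemPrimes}, $\theta\in T_L+T_0$ for a line $L\se W$. Both $T_L$ and $T_0$ are generated by pure tensors, so the first assertion follows from Lemma \ref{lemSerre}.

The sections that meet the zero section above $\qf_{W'}$ are those coming from $T_{W'}$. So near this point $\Kb_T$ agrees with their schematic union. The second assertion follows by completing.
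\end{proof}

\subsection{The case of height two.}

\begin{prop}\label{propPlane}
If $\dim W=2$, every flat lattice $T\se W\otimes N$ is split.
\end{prop}

\begin{proof}
We use induction on $s$, the case $s\le1$ being clear. Choose a linear form $\phi\ne0$ on $W$, with kernel $L=Fw_1$, and set
$$N_1=\{x\in N:w_1\otimes x\in T\}\qquad\text{and}\qquad N_2=(\phi\otimes1)(T).$$
We rescale $w_1$ so that $N_2\se N_1$ and $N_2\not\se\varpi N_1$. By Lemma \ref{lemFlat}, there is a pure tensor $w_2\otimes x_1\in T$ with $\phi(w_2)=1$ and $x_1\notin\varpi N_1$. We extend $x_1$ to a basis $(x_i)$ of $N_1$ such that $N_2$ is spanned by multiples of the $x_i$, and we take for $N_0$ a small multiple of $N_1$. Then
$$T'=w_1\otimes N_1\oplus w_2\otimes N_2=\bigoplus_i\Lambda_i\otimes x_i$$
is split. Moreover, $\Lambda_1=\Oc w_1+\Oc w_2$ and $\Lambda_1\otimes x_1\se T$.

As a first step, we show that $\Kb_T$ and $\Kb_{T'}$ have the same closed fibre. Over the localisation of $A_W$ at $\qf_L$, the scheme $\Kb_T$ is a disjoint union of translates of the union of the sections from $T_L$. So its fibre at $\qf_L$ depends only on $T_L$ and on the image of $T$ in $(W/L)\otimes N$. These data are the same for $T$ and $T'$. Both schemes are flat, and $A_W/\qf_LA_W$ is a discrete valuation ring. Hence they agree over this ring, and in particular at the closed point.

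Next we divide by $x_1$. Let $\Gb_1=\Gb_W\otimes(N_0\cap Fx_1)$, and let $\Kb_1=\Kb_{T'}\cap\Gb_1$ be the divisor defined by $\Lambda_1\otimes x_1$. The closed immersion $\Kb_1\se\Kb_T\cap\Gb_1$ is an isomorphism on closed fibres, and $\Kb_1$ is flat. By Nakayama's lemma,
\begin{equation}\label{eqIntersection}
\Kb_T\cap\Gb_1=\Kb_1 .
\end{equation}
On generic fibres this says that $T\cap(W\otimes x_1)=\Lambda_1\otimes x_1$. Let $\bar T$ and $\bar N_0$ be the images of $T$ and $N_0$ modulo $x_1$. By \eqref{eqIntersection}, the map $\Kb_T/\Kb_1\to\Gb_W\otimes\bar N_0$ is a closed immersion, and its image is $\Kb_{\bar T}$. So $\bar T$ is flat. By induction, $\bar T=\bigoplus_{i\ge2}\Gamma_i\otimes\bar m_i$ for some lattices $\Gamma_i$ and vectors $m_i\in N$.

It remains to change each $m_i$ by a multiple of $x_1$ so that $\Gamma_i\otimes m_i\se T$. The condition
$$v\otimes m_i+\psi(v)\otimes x_1\in T$$
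defines a linear map $\psi\colon\Gamma_i\to W/\Lambda_1$. For $v\ne0$, the section $\iota(v\otimes m_i)$ vanishes modulo $\qf_{Fv}$. So by \eqref{eqIntersection}, $\iota(\psi(v)\otimes x_1)$ reduces to a point of $\Kb_1$ there. By Lemma \ref{lemPrimes} this means that $\psi(v)\in Fv+\Lambda_1$. Choose a basis $v_1,v_2$ of $\Gamma_i$ such that $\Lambda_1$ is spanned by multiples of $v_1$ and $v_2$, and write $\psi(v_1+v_2)=c(v_1+v_2)$ with $c\in F$. As $W/\Lambda_1$ is the direct sum of the images of $Fv_1$ and $Fv_2$, we get $\psi(v_j)=cv_j$. Hence $\Gamma_i\otimes(m_i+cx_1)\se T$.
\end{proof}

\subsection{Gauged spaces.}
Let $\Bc(W)$ be the set of lattices in $W$ that have a multiple between $\Lambda_0\cap W$ and $\varpi^{-n}\Lambda_0\cap W$. It is finite up to homothety and stable under intersections.

\begin{defn}
A \emph{$W$-gauged space} is a finite-dimensional $F$-vector space $N$ with lattices $\Lambda(x)\in\Bc(W)$ for $x\ne0$, and $\Lambda(0)=W$, such that
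$$\Lambda(cx)=c^{-1}\Lambda(x)\quad(c\in F^\times)\qquad\text{and}\qquad\Lambda(x+x')\supseteq\Lambda(x)\cap\Lambda(x').$$
A \emph{morphism} is a linear map $\rho$ with $\Lambda(\rho(x))\supseteq\Lambda(x)$. It is a \emph{cover} if each $x$ in the target has a preimage $\tilde x$ with $\Lambda(\tilde x)=\Lambda(x)$.
\end{defn}

Subspaces inherit a gauge, and direct sums are gauged by $\Lambda(x,x')=\Lambda(x)\cap\Lambda(x')$. We call $N$ \emph{split} if it is a direct sum of lines. Split spaces and their direct summands have the lifting property for covers. For $W'\se W$, the \emph{restriction} $N|_{W'}$ is given by $x\mapsto\Lambda(x)\cap W'$. Restriction preserves kernels, covers and split spaces.

For a finitely generated submodule $0\ne\Gamma\se W$ we set $N(\Gamma)=\{x:\Gamma\se\Lambda(x)\}$. This $\Oc$-module spans $N$ and contains no line, so it is a lattice. We have $N(\varpi^{-1}\Gamma)=\varpi N(\Gamma)$ and $N(\Gamma+\Gamma')=N(\Gamma)\cap N(\Gamma')$. A morphism $P\to N$ is a cover if and only if $P(\Gamma)\to N(\Gamma)$ is surjective for all lattices $\Gamma\se W$.

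\begin{lem}\label{lemResolution}
Let $h=\dim W\ge2$, and let $N$ be a $W$-gauged space whose restriction to every plane is split. Then there is an exact sequence
$$0\to P_{h-2}\to\dots\to P_0\to N\to0$$
with split $P_j$, in which every map is a cover of the kernel of the next one.
\end{lem}

\begin{proof}
For a lattice $\Gamma\se W$ we consider the complex with terms
$$C_j^\Gamma(N)=\bigoplus_{\Gamma=\Gamma_0\subsetneq\Gamma_1\subsetneq\dots\subsetneq\Gamma_j\se\varpi^{-1}\Gamma}N(\Gamma_j)/N(\varpi^{-1}\Gamma).$$
Its differential is the alternating sum of the maps that omit one of $\Gamma_1,\dots,\Gamma_j$. We write $H_j^\Gamma(N)$ for its homology. A cover and its kernel give a long exact homology sequence. The group $H_0^\Gamma(N)$ is the quotient of $N(\Gamma)$ by the span of all $x$ with $\Lambda(x)\supsetneq\Gamma$. In particular, it vanishes for $\Gamma\notin\Bc(W)$. We need three more properties, of which the first two hold for all gauged spaces.

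(a) \emph{For a line $Fx$, all $H_j^\Gamma$ vanish, except that $H_0^\Gamma=\Fq$ when $\Gamma$ is homothetic to $\Lambda(x)$.} We may assume that $x$ generates $(Fx)(\Gamma)$. Then $C_\bullet^\Gamma$ is the augmented chain complex, over $\Fq$, of the poset of lattices $\Gamma\subsetneq\Gamma'\se\Lambda(x)\cap\varpi^{-1}\Gamma$. This poset is empty if $\Lambda(x)=\Gamma$, and it has a largest element otherwise.

(b) \emph{A morphism $\rho\colon P\to N$ that is surjective on all $H_0^\Gamma$ is a cover.} Iterating the hypothesis gives $N(\Gamma)=\rho(P(\Gamma))+\sum N(\Gamma')$, where $\Gamma'$ runs through the lattices containing $\Gamma$ with index above any given bound. A lattice in $\Bc(W)$ that contains $\Gamma$ with large index contains $\varpi^{-1}\Gamma$. So $N(\Gamma')\se\varpi N(\Gamma)$ for a large bound, and Nakayama's lemma applies. Taking $P=0$, we see that $N=0$ if all $H_0^\Gamma(N)$ vanish.

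(c) \emph{For $N$ as in the lemma, $H_{h-1}^\Gamma(N)=0$.} Only chains with $\dim\Gamma_j/\Gamma=j$ for all $j$ contribute to $C^\Gamma_{h-1}$. Fix the part $\Gamma_0,\dots,\Gamma_{h-2}$ of such a chain. Lift a basis of $\varpi^{-1}\Gamma/\Gamma_{h-2}$ to a basis of a submodule $\Delta\se\varpi^{-1}\Gamma$ of rank two. The possible $\Gamma_{h-1}$ are then the lattices $\Gamma_{h-2}+\Delta_\ell$, where $\Delta_\ell$ runs through the $q+1$ maximal submodules of $\Delta$. The corresponding components $x_\ell\in N(\Gamma_{h-2}+\Delta_\ell)$ of a cycle satisfy $\sum x_\ell\in N(\varpi^{-1}\Gamma)\se N(\Delta)$.

We claim that the sum of the subgroups $N(\Delta_\ell)/N(\Delta)$ of $N/N(\Delta)$ is direct. As $N|_{F\Delta}$ is split, it suffices to check this for a line. There the $N(\Delta_\ell)$ are totally ordered and any two of them intersect in $N(\Delta)$, so at most one of the subgroups is non-zero. This proves the claim. It follows that $x_\ell\in N(\Delta)\cap N(\Gamma_{h-2})=N(\varpi^{-1}\Gamma)$, so the cycle is zero.

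We now set $Z_0=N$ and define $P_j\to Z_j$ inductively. For one $\Gamma$ in each homothety class of $\Bc(W)$, we lift a basis of $H_0^\Gamma(Z_j)$ to vectors $x\in Z_j(\Gamma)$. These satisfy $\Lambda(x)=\Gamma$. Let $P_j$ be the external direct sum of all the lines $Fx$. By (a), the map $P_j\to Z_j$ is bijective on all $H_0^\Gamma$, and by (b) it is a cover. Let $Z_{j+1}$ be its kernel. The long exact sequence and (a) give $H_i^\Gamma(Z_{j+1})=H_{i+1}^\Gamma(Z_j)$ for all $i\ge0$. So $H_0^\Gamma(Z_{h-1})=0$ by (c), and $Z_{h-1}=0$ by (b).
\end{proof}

\subsection{Proof of the product theorem.}
The remaining argument is modelled on the splitting criterion of Horrocks \cite{Hor64}. For a $W$-gauged space $N$ and a line $L\se W$ we set $N_L=N(\Lambda_0\cap L)$. A lattice in $\Bc(W)$ that contains $\Lambda_0\cap L$ also contains $\varpi^n\Lambda_0\cap W$. Hence $N_L$ depends only on $M_L$, that is, on $\qf_L$. We define
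$$\Mc_W(N)=\{m\in N\otimes_\Oc A_{\qf_W}: m\in N_L\otimes_\Oc A_{\qf_L}\text{ for all lines }L\se W\}.$$
This is an additive functor to finite $A_{\qf_W}$-modules. It sends lines to free modules of rank one, as $A_{\qf_W}$ is factorial. For $\qf$ and $W'$ as in Lemma \ref{lemPrimes}, localising at $\qf$ leaves only the conditions for $L\se W'$. So $\Mc_W(N)_\qf$ is an additive functor of $N|_{W'}$, where for $W'=0$ this means the underlying vector space. For $\qf=\qf_{W'}$ it equals $\Mc_{W'}(N|_{W'})$.

\begin{proof}[Proof of Theorem \ref{thmProduct}]
We gauge $N$ by $\Lambda(x)=\{v\in V:v\otimes x\in T\}$. As $T$ is generated by pure tensors, it suffices to show that $N$ is split.

We first show that $\Mc_V(N)$ is free. The closed fibre of $\Kb_T$ is a finite group scheme over $k$, hence a complete intersection. By flatness, the ideal of $\Kb_T$ in $A[[t_1,\dots,t_s]]$ is generated by $s$ elements. So the module $\omega\se N_0^\vee\otimes_\Oc A$ of linear terms of its elements is also generated by $s$ elements. After inverting $\varpi$ the sections are disjoint, and $\omega$ becomes the whole module. Thus $\omega$ is free of rank $s$.

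For a line $L$ we have $T_L=(\Lambda_0\cap L)\otimes N_L$. Choose a basis $(x_i)$ of $N_0$ such that $(\varpi^{-a_i}x_i)$ is a basis of $N_L$. In the corresponding coordinates, the completion $\Kb_{T_L}$ of $\Kb_T$ is defined by the equations $[\varpi^{a_i}](t_i)=0$. Therefore $\omega_{\qf_L}=N_L^\vee\otimes A_{\qf_L}$. Since $A$ is normal, it follows that $\Mc_V(N)=\omega^\vee$ is free.

We now prove by induction on $h=\dim W$ that $N|_W$ is split. For $h=1$ this is clear, and for $h=2$ it follows from Lemma \ref{lemFlat} and Proposition \ref{propPlane}. Let $h\ge3$. Lemma \ref{lemResolution} gives a complex of finite free $A_{\qf_W}$-modules
$$0\to\Mc_W(P_{h-2})\to\dots\to\Mc_W(P_0)\to\Mc_W(N|_W)\to0.$$
For a proper subspace $W'\subsetneq W$ the space $N|_{W'}$ is split. By the lifting property, the restriction of the resolution to $W'$ is split exact. So our complex is exact at every prime $\qf\subsetneq\qf_W$. It has length $h-1$, and the ring is regular of dimension $h$. By the acyclicity lemma \cite[Lemme I.1.8]{PS73}, it is a resolution of the cokernel of $\Mc_W(P_0)\to\Mc_W(N|_W)$. This cokernel has finite length and projective dimension less than $h$, so it is zero.

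By Nakayama's lemma, there are $s$ among the lines $Fx_i$ that make up $P_0$ such that $\bigoplus_i\Mc_W(Fx_i)\to\Mc_W(N|_W)$ is an isomorphism. Localising at $\qf_L$ gives $N_L=\bigoplus_i(N_L\cap Fx_i)$ for every line $L\se W$. This says that $\Lambda(\sum c_ix_i)\cap W=\bigcap_i\Lambda(c_ix_i)\cap W$, so $N|_W$ is split.
\end{proof}

\section{Classification of regular linear levels}

For a linear level, the graph of the action on $\Spec A$ contains one of the schemes $\Kb_T$ as a retract. This allows us to apply the product theorem.

\begin{thm}\label{thmLinear}
Let $U\se\GL(\Lambda_0)$ be a linear open subgroup. Then $\Sht_{r,U}$ is regular if and only if $\Jc_U\se V\otimes V^*$ is split.
\end{thm}

\begin{proof}
The lattice $\Jc=\Jc_U$ is closed under multiplication, as $(g-1)(g'-1)=(gg'-1)-(g-1)-(g'-1)$. So sufficiency follows from Propositions \ref{propReduce} and \ref{propParameters}. Conversely, assume that $A^U$ is regular. As before, let $\Rc$ be the radical of $\Ac=\Oc+\Jc$.

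We first show that $\Jc$ is spanned by elements of rank one. Their span $\Jc'$ is an ideal of $\Ac$ containing $\varpi^n\End(\Lambda_0)$. If $g\in U$ lies in the inertia group of a prime of $A$ of height one, then $(g-1)M_n\se M_L$ for a line $L$ by Lemma \ref{lemPrimes}. Hence $g\in1+\Jc'$. Lemma \ref{lemSerre} now gives $U\se1+\Jc'$, so $\Jc'=\Jc$.

Let $E_1,\dots,E_m$ be a maximal family of orthogonal idempotents of rank one in $\Jc$. We set $E=\sum E_i$ and $T=\Jc(1-E)$, and claim that $T\se\Rc$. Otherwise some $\xi\in T$ of rank one is not in $\Rc$. Then there is $\eta\in\Ac\xi$ such that $\det(1-\eta)=1-\tr\eta$ is not a unit, so $\tr\eta$ is a unit. As $\eta=\eta(1-E)$, the element $(1-E)\eta/\tr\eta$ of $\Jc$ has rank one and trace one. It is thus an idempotent orthogonal to $E$, which is a contradiction. Since $U$ is linear, we obtain
\begin{equation}\label{eqRetract}
1+T\se U\qquad\text{and}\qquad(U-1)(1-E)\se T.
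\end{equation}

Let $N_0=\varpi^n\Lambda_0^\vee$, so that $M_n\otimes N_0=\End(\Lambda_0)/\varpi^n\End(\Lambda_0)$. Each $g\in U$ defines a section $\iota(g)$ of $\Gb\otimes N_0$. Its coordinates are the $g\iota(b_i)$ for a basis $(b_i)$ of $M_n$. Let $\mathbf Z$ be the schematic union of these sections. By miracle flatness $A$ is free over $A^U$. So $A\otimes_{A^U}A$ is free over $A$, and it embeds into $\prod_{g\in U/U_n}A$ by $a\otimes b\mapsto(a\cdot gb)_g$. The $\iota(b_i)$ generate $A$ over $A^U$, so the image is the coordinate ring of $\mathbf Z$. Thus $\mathbf Z$ is flat.

The lattice $N_0$ is the direct sum of $N_0E$ and $N_0(1-E)$, and we form $\Kb_T$ inside $\Gb\otimes N_0(1-E)$. Let $\epsilon$ be the section attached to $1\in U$. By \eqref{eqRetract}, the maps $x\mapsto x+\epsilon$ and $x\mapsto(x-\epsilon)(1-E)$ exhibit $\Kb_T$ as a retract of $\mathbf Z$. So $T$ is a flat lattice in $V\otimes V^*(1-E)$, and it is split by Theorem \ref{thmProduct}. Writing $E_i=v_i\otimes\phi_i$, we see that $\Jc=T\oplus\bigoplus_i\Jc v_i\otimes\phi_i$ is split as well.
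\end{proof}

\begin{cor}\label{corApartment}
If $\Omega$ lies in an apartment, then the normalisation $\Sht_{r,U_\Omega}$ of $\oSht_{r,\Omega}$ is regular. For $q>2$ the converse holds.
\end{cor}

\begin{proof}
A basis $(e_i)$ splits an order if and only if the order contains all $e_i\otimes e_i^*$. For $\Ac_\Omega$ this says that $\Omega$ lies in the apartment of $(e_i)$. So the first assertion follows from Propositions \ref{propReduce} and \ref{propParameters}. For $q>2$, the lattice $\Jc_{U_\Omega}$ contains the unit $\zeta-1$ for $\zeta\in\Fq\setminus\{0,1\}$. It is therefore an order contained in $\Ac_\Omega$. If it is split, then so is $\Ac_\Omega$.
\end{proof}

\section{Drinfeld \texorpdfstring{$\Omega$}{Omega}-level structures on shtukas}

We compare $\oSht_{r,\Omega}$ with its normalisation by computing which cotangent directions each subscheme $\Hb_\Lambda$ detects. Throughout, $U=U_\Omega$, and $\mf$ is the maximal ideal of $A^U$.

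\subsection{Comparison with the normalisation.}
For a $U$-stable lattice $\Lambda\supsetneq\Lambda_0$, let $C(\Lambda)\se\mf/\mf^2$ be the span of the non-leading coefficients of $f_\Lambda$.

\begin{lem}\label{lemCotangent}
\begin{enumerate}
\item The space $C(\Lambda)$ depends only on the homothety class of $\Lambda$. It is thus defined for every $U$-stable lattice.
\item If $\Lambda_0\se\Lambda'\subsetneq\Lambda$ are $U$-stable, then $C(\Lambda)$ is spanned by the non-leading coefficients of $f_{\Lambda/\Lambda'}$.
\item If $\Lambda$ is the sum of two proper $U$-stable sublattices, then $C(\Lambda)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ and $f'$ be monic $\Fq$-linear polynomials with non-leading coefficients in $\mf$, and assume $\deg f>1$. Then $f\circ f'\equiv f(t^{\deg f'})$ modulo $\mf^2$. So (1) and (2) follow from \eqref{eqCompose}.

For (3), write $\Lambda=\Lambda'+\Lambda''$. We may assume that $\Gamma=\Lambda'\cap\Lambda''$ contains $\Lambda_0$. Then $f_{\Lambda/\Gamma}=\prod(t-a-b)$, where $a$ and $b$ run through the roots of $f_{\Lambda'/\Gamma}$ and $f_{\Lambda''/\Gamma}$. Its non-leading coefficients are universal polynomials over $\mathbb F_p$ in the non-leading coefficients of these two polynomials. If we set the latter to zero for one of the two, the product becomes a power of the other with exponent divisible by $p$. Hence the universal polynomials have no constant or linear terms, and we conclude by (2).
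\end{proof}

\begin{prop}\label{propNormal}
Let $\Jc\se\Ac_\Omega$ be a split lattice that is closed under multiplication and satisfies $U=(1+\Jc)\cap\GL(\Lambda_0)$. Let $\Ac=\Oc+\Jc$. Then $B_\Omega=A^U$ if and only if $\Jc$ has an adapted basis $(e_i)$ with $\Ac e_i\in\Omega$ for all $i$.
\end{prop}

\begin{proof}
The coefficients of $f_{\varpi^{-1}\Lambda_0}=[\varpi]$ generate $A_0$ topologically over $k$. So $B_\Omega=A^U$ if and only if
\begin{equation}\label{eqSpan}
\sum_{\Lambda\in\Omega}C(\Lambda)=\mf/\mf^2.
\end{equation}
We use the notation of Section \ref{secSplit} for an adapted basis. As $U$ contains $\Oc^\times$, we have $\varpi\in\Jc$, and $1\in\Jc$ unless $q=2$. So if $i\notin I$, then $q=2$, the lattice $\Lambda_i$ has index two in $\Ac e_i$, and $f_{\Ac e_i/\Lambda_i}=t^2+y_it$. Proposition \ref{propParameters} and Lemma \ref{lemCotangent} therefore give
\begin{equation}\label{eqDecomp}
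\mf/\mf^2=\bigoplus_\beta C(\Lambda_\beta)\oplus\bigoplus_{i\notin I}C(\Ac e_i).
\end{equation}
All summands are non-zero, and they do not change when the $e_i$ are rescaled. This proves sufficiency.

Conversely, assume \eqref{eqSpan}. Choose an adapted basis with $\Ac e_i\in\Omega$ for as many $i$ as possible, and suppose that $\Ac e_i\notin\Omega$ for some $i$. There is $\Lambda\in\Omega$ such that $C(\Lambda)$ has non-zero projection to the summand $C(\Ac e_i)$ of \eqref{eqDecomp}. By Lemma \ref{lemCotangent}(3), the $\Ac$-module $\Lambda$ has a unique maximal submodule $\Lambda^+$.

If $E_j$ is non-zero on $\Lambda/\Lambda^+$ for some $j\in I$, then a multiple of $e_j$ generates $\Lambda$. By \eqref{eqDecomp}, $i$ and $j$ then lie in the same block. So $\Ac e_i$ is homothetic to $\Lambda$, which is a contradiction.

By \eqref{eqSimple}, $\Jc$ therefore kills $\Lambda/\Lambda^+$, and in particular $q=2$. Choose $v\in(1-E)\Lambda$ outside $\Lambda^+$. After rescaling the basis, $v=\sum_{j\in D}e_j$ with $D\cap I=\emptyset$. Then $\Lambda=\Ac v$, and $\Lambda^+=\Jc v=\sum_{j\in D}\Lambda_j$ has index two in it. We multiply $\Lambda$, $v$ and the basis by a common scalar so that the $y_j$ are defined. By Lemma \ref{lemCotangent}(2), $C(\Lambda)$ is spanned by
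$$f_{\Lambda^+}(\iota(v))=\sum_{j\in D}f_{\Lambda^+/\Lambda_j}(y_j)\equiv\sum_{j\in D,\ \Lambda_j=\Lambda^+}y_j\pmod{\mf^2}.$$
Hence $i\in D$ and $\Jc v=\Lambda_i$. By Lemma \ref{lemExchange}, replacing $e_i$ by $v$ gives another adapted basis. As $\Ac v\in\Omega$, this contradicts our choice.
\end{proof}

\subsection{Regularity of the moduli stack.}

\begin{thm}\label{thmMain}
For every $q$ and every finite set of vertices $\Omega\ni\Lambda_0$, the following are equivalent.
\begin{enumerate}
\item The stack $\oSht_{r,\Omega}$ is regular.
\item The Drinfeld $\Omega$-level structures form a closed substack of $\Hilb_\Omega$.
\item The lattice $\Jc_{U}$, where $U=U_\Omega$, is split and has an adapted basis $(e_i)$ such that the $\Oc$-span of each orbit $Ue_i$ belongs to $\Omega$.
\end{enumerate}
If $q>2$ or if $\Omega$ lies in an apartment, they are also equivalent to the following.
\begin{enumerate}
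\item[(4)] The set $\Omega$ lies in the apartment of a basis $(e_i)$, and for each $i$ there is a smallest lattice in $\Omega$ containing $e_i$.
\end{enumerate}
Under these conditions the substack in {\rm(2)} is $\oSht_{r,\Omega}$, and the maps $\Sht_{r,M_n}\to\oSht_{r,\Omega}\to\Sht_r$ are finite and faithfully flat.
\end{thm}

\begin{proof}
By Proposition \ref{propReduce}, (1) holds if and only if $A^U$ is regular and equal to $B_\Omega$. So (1) and (3) are equivalent by Theorem \ref{thmLinear} and Proposition \ref{propNormal} for $\Jc=\Jc_U$.

For the equivalence with (4) we may assume, by Corollary \ref{corApartment}, that $\Omega$ lies in an apartment. We apply Propositions \ref{propParameters} and \ref{propNormal} to $\Jc=\Ac_\Omega$. Its adapted bases are the bases whose apartment contains $\Omega$. For such a basis, $v\otimes e_i^*$ lies in $\Ac_\Omega$ if and only if $v$ lies in every $\Lambda\in\Omega$ that contains $e_i$. Hence
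\begin{equation}\label{eqProjective}
\Ac_\Omega e_i=\bigcap_{e_i\in\Lambda\in\Omega}\Lambda,
\end{equation}
and this lattice belongs to $\Omega$ exactly when there is a smallest such $\Lambda$.

Assume (1). Both maps in the last assertion are finite and surjective, so they are faithfully flat by miracle flatness. Thus a point of $\Hilb_\Omega$ factors through $\oSht_{r,\Omega}$ if and only if it lifts fppf-locally to $\Sht_{r,M_n}$. This gives (2).

Assume (2). The closed substack contains the schematic image $\oSht_{r,\Omega}$. So at a point of height $r$, the tautological family over $\hat B=B_\Omega[[z]]$ has a generator fppf-locally. As $\hat B$ is henselian, it has one over a finite free $\hat B$-algebra $R\ne0$. This generator is a map of $\hat B$-algebras $\hat A=A[[z]]\to R$.

We descend regularity as in \cite{DGI06}. Over the regular ring $\hat A$, both $k$ and $R$ are perfect complexes, and the support of $k$ lies in that of $R$. By the theorem of Hopkins and Neeman \cite[Lemma 1.2]{Nee92}, $k$ can be built from $R$ by finitely many shifts, cones and direct summands. The same holds after restriction to $\hat B$, over which $R$ is free. So $k$ has finite projective dimension over $\hat B$. Hence $\hat B$ and $B_\Omega$ are regular, which gives (1).
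\end{proof}

\begin{remark}\label{remBasis}
\begin{enumerate}
\item Up to homothety, the lattices \eqref{eqProjective} are the indecomposable projective $\Ac_\Omega$-modules. So condition (4) may be checked in any apartment containing $\Omega$.
\item The case $q=2$ is really different. Let $q=2$ and $r\ge2$, and let $\Omega$ consist of $\Lambda_0$ and all its neighbours. Then $U=U_1$, and (3) holds for any basis of $\Lambda_0$. But $\Omega$ lies in no apartment.
\end{enumerate}
\end{remark}

\subsection{Comparison with Bruhat-Tits level structures.}
Let $\Omega$ be the set of vertices of a non-empty bounded intersection of half-apartments in one apartment. Every Bruhat-Tits group scheme for $\GL_r$ arises from such a set. Let $\Sht_{r,\Omega}$ be the stack of Drinfeld shtukas for this group scheme, again with the pole fixed at $\infty$. The integral model of \cite{Bie22} is the schematic image of the immersion
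$$\Sht_{r,\Omega}\to\mathcal Y=\varprojlim_{\ff\prec\Omega}\Sht_{r,\ff},$$
where $\ff$ runs through the facets with vertices in $\Omega$. The bound on the shtukas is the closure of its generic fibre, so $\Sht_{r,\Omega}$ is flat over $X'$. The model is therefore the closure in $\mathcal Y$ of the part of $\Sht_{r,\Omega}$ away from $0$.

\begin{cor}\label{corBT}
This integral model is $\oSht_{r,\Omega}$. It is regular and represents Drinfeld $\Omega$-level structures. For two such sets $\Omega'\se\Omega$, the level map $\oSht_{r,\Omega}\to\oSht_{r,\Omega'}$ is finite and faithfully flat, and it is \'etale away from $0$.
\end{cor}

\begin{proof}
A point of $\Sht_{r,\ff}$ is a chain of isogenies indexed by the lattices of $\ff$. We label it as in \cite[Section 2.5]{Bie23}, so that larger lattices give smaller shtukas. The union of the facets is simply connected. So a point of $\mathcal Y$ consists of shtukas $\uE_\Lambda$ for $\Lambda\in\Omega$ that are all identified with $\uE=\uE_{\Lambda_0}$ away from $0$. For $\Lambda'\se\Lambda$, the path of edges $(\Lambda\cap\varpi^{-j}\Lambda')_j$ shows that $\uE_\Lambda\se\uE_{\Lambda'}$.

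The point is thus determined by $\uE$ and the quotients $\Ec/\Ec_\Lambda$ of $\Ec/\pf^n\Ec$ for our representatives $\Lambda$. A family of locally free quotients of the correct ranks arises in this way if and only if the kernels are stable under $\varpi$ and the Frobenius map, have the same zero as $\uE$, and satisfy the required inclusions. These conditions are closed, so $\mathcal Y$ is proper over $\Sht_r$. As $\Dr_q$ is fully faithful, the rule $\Hb_\Lambda=\Dr_q(\uE/\uE_\Lambda)$ defines a proper monomorphism $\mathcal Y\to\Hilb_\Omega$, that is, a closed immersion.

Away from $0$, the stack $\Hilb_\Omega$ is \'etale over $\Sht_r$. There $\Sht_{r,\Omega}$ is the open and closed locus on which the family $(\Ec_\Lambda)$ is locally isomorphic to the standard family of lattices. By Lang's theorem, this is the locus where $(\Hb_\Lambda\se\uE[\pf^n])$ is \'etale locally isomorphic to $(\Lambda/\Lambda_0\se M_n)$. So it is the image of $\Sht_{r,M_n}$, and its closure is $\oSht_{r,\Omega}$.

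The set $\Omega$ is stable under intersections, so Theorem \ref{thmMain}(4) holds. For the level map we choose $\Lambda_0\in\Omega'$. It is then a surjective map between regular stacks that are finite over $\Sht_r$ and \'etale over it away from $0$. We conclude by miracle flatness.
\end{proof}

For the standard simplex of side length $n$, this gives a new proof that $\Sht_{r,\Gamma_0(\pf^n)}$ is regular and finite flat over $\Sht_r$.

\subsection{Cyclic submodule schemes of arbitrary type.}
Following \cite[Definition 4.11]{Bie23}, an \emph{$M$-generator} of a finite locally free closed subscheme $\Hb\se\uE[\pf^n]$ is an $M$-structure that is a full set of sections of $\Hb$. The subscheme is \emph{$M$-cyclic} if it has an $M$-generator fppf-locally.

\begin{cor}\label{corCyclic}
Let $M=\bigoplus_{i=1}^r\pf^{-m_i}/\Oc$ with $0\le m_i\le n$. For Drinfeld shtukas of rank $r$, being $M$-cyclic is a closed condition if and only if the set $\{m_1,\dots,m_r\}$ has at most two elements. In this case the scheme of $M$-generators of an $M$-cyclic subscheme is finite locally free of rank $|\Aut(M)|$.
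\end{cor}

\begin{proof}
Let $(e_i)$ be the standard basis, let $\Lambda=\bigoplus\pf^{-m_i}e_i$, and let $\Omega$ consist of the classes of $\Lambda_0$ and $\Lambda$. We use $\Lambda$ as the representative of its class. As $M$-structures extend fppf-locally to $M_n$-structures, Drinfeld $\Omega$-level structures are the same as $M$-cyclic subschemes.

The smallest lattices containing $e_i$ in the two classes are $\Lambda_0$ and $\varpi^{m_i}\Lambda$. One of them contains the other if and only if $m_i$ is the largest or the smallest of the $m_j$. So the first assertion follows from Theorem \ref{thmMain} and Remark \ref{remBasis}(1). In this case the scheme of generators is a base change of $\Sht_{r,M}\to\oSht_{r,\Omega}$. This map is finite, it is flat by miracle flatness, and away from $0$ it is an $\Aut(M)$-torsor.
\end{proof}

The first failure occurs in rank three, for $M=\pf^{-2}/\Oc\oplus\pf^{-1}/\Oc$.

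\end{document}
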